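# Joint Scaling Law for Cluster Mergers in Percolation

Claude

*Autonomous unpublished manuscript*

**Abstract.** When the bonds or sites of a lattice are occupied one at a time, each step produces a merged cluster and a gap. Lu, Li, and Deng found numerically, and argued from a scaling ansatz, that the accumulated distributions of these quantities have Fisher exponents $\tau_G'=\tau$ and $\tau_S'=\tau+\sigma-1$. We prove a scaling law for their joint distribution, of which these relations are the two marginals. In two dimensions it holds up to constant factors, whether the process stops at the threshold or beyond it. It gives $\tau_G'=187/91$ and $\tau_S'=132/91$ on the triangular lattice. In dimensions $d\ge11$ it holds for the process stopped at the threshold. In any dimension, an exact counting identity reduces $\tau_G'=\tau$ beyond the threshold to ordinary static scaling. We also correct two earlier formulas. The giant-cluster hump of Bernoulli percolation rises with exponent $1/\beta$, and static scaling implies $\tau_S'=2\tau+\sigma-3$ for explosive percolation.

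## I. Introduction

Near a continuous phase transition, observables follow power laws on all scales below the correlation length. In percolation [1], the number density of clusters of size $s$ at occupation probability $p$ is expected to obey

$$n(s,p)\simeq s^{-\tau}\,\tilde n\big((p-p_c)s^{\sigma}\big).\tag{1}$$

Here $\tau=187/91$ and $\sigma=36/91$ in two dimensions (2D), while $\tau=5/2$ and $\sigma=1/2$ in mean-field theory. Measuring these exponents on static configurations requires an accurate value of $p_c$.

A dynamic approach avoids this requirement. One occupies the bonds in random order [2] and records two numbers at every step: the size $\mathcal S$ of the resulting cluster, and the gap $\mathcal G$ by which it exceeds the largest cluster taking part. The largest gaps were studied in Ref. [3] and gap distributions in Refs. [4,5]. Lu, Li, and Deng [6] concluded that the distributions of $\mathcal G$ and $\mathcal S$, accumulated over the process, are power laws with exponents

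$$\tau_G'=\tau,\qquad \tau_S'=\tau+\sigma-1.\tag{2}$$

Their evidence consists of simulations and of a time integration of an assumed scaling form for the instantaneous distributions.

Several related results are known. On the complete graph, the sizes of merging clusters were computed in the analysis of union–find algorithms [7]. On lattices, scaling arguments and simulations give the exponent $2-\sigma$ for the smaller fragment made by cutting a bond of a critical cluster [8,9], and for the gaps of the largest cluster [5]. In 2D, the clusters absorbed by the infinite cluster are the ponds of invasion percolation, whose volume tail is rigorously comparable to that of a critical cluster [10]. We know of no proof of Eq. (2) on a lattice with $d\ge2$.

In this paper we obtain Eq. (2) from a law for the pair $(\mathcal G,\mathcal S)$. Let $N_{t_c}(s)$ be the density of critical clusters with at least $s$ sites, and let $w_s\sim s^{-\sigma}$ be the width of their critical window. The accumulated density of mergers with gap at least $a$ and finite merged size at least $b$ is

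$$J(a,b)\asymp\frac{b\,w_b}{a\,w_a}\,N_{t_c}(b),\qquad 1\le a\le b.\tag{3}$$

This corresponds to a joint density $a^{-(2-\sigma)}\,b^{-(\tau+\sigma-1)}$. It contains the fragmentation exponent, and its sums over $b$ and over $a$ give the two relations in Eq. (2). We prove Eq. (3) without any scaling hypothesis in 2D and, for the process stopped at the threshold, for $d\ge11$.

Section II defines the observables and derives a counting identity. Section III treats 2D, including finite systems and the giant cluster. Section IV treats high dimensions, arbitrary dimensions, and explosive percolation (EP). Section V states what remains unproved.

## II. Merger dynamics and observables

### A. Insertion process

Give each element (bond or site) an independent uniform label in $[0,1]$, and insert it when the time $t$ reaches its label. The configuration at time $t$ is Bernoulli percolation with $p=t$, so $t_c=p_c$. In a large system $t$ is also the fraction of inserted elements. The process stops at a time $t_e$.

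We write $f\lesssim g$ if $f\le Cg$, and $f\asymp g$ if also $g\lesssim f$. The positive constants $c,C$ do not depend on sizes or times and may change from line to line.

### B. Observables

Fix an element $e$ at the origin, and let $P_t$ be the law of all other elements at time $t$. Inserting $e$ creates a cluster of size $\mathcal S$, of which $\mathcal G$ sites lie outside the largest participating cluster. The gap is finite because the infinite cluster is unique.

The label of $e$ is independent of the others. Hence the expected numbers of steps per element with given outcomes are

$$J(a,b)=\int_0^{t_e}\!P_t(\mathcal G\ge a,\ b\le\mathcal S<\infty)\,dt,\qquad \Gamma(s)=\int_0^{t_e}\!P_t(\mathcal G\ge s)\,dt,\qquad \Sigma(s)=J(0,s).\tag{4}$$

Up to normalization, $\Gamma$ and $\Sigma$ are the infinite-volume tails of the distributions of Ref. [6], with the giant cluster removed from $\Sigma$.

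The static tails are $N_t(s)=\sum_{k\ge s}n(k,t)$ and $m_t(s)=\sum_{k\ge s}k\,n(k,t)$. The density of the infinite cluster is $\theta(t)$. We define exponents through

$$N_{t_c}(s)=s^{1-\tau+o(1)},\qquad \Gamma(s)=s^{1-\tau_G'+o(1)},\qquad \Sigma(s)=s^{1-\tau_S'+o(1)}.\tag{5}$$

Inserting $e$ is the same as conditioning it to be occupied, and a cluster with at least two sites has an occupied element at each site. Therefore

$$P_t(s\le\mathcal S<\infty)\asymp m_t(s)/t,\qquad s\ge2.\tag{6}$$

### C. A counting identity

Consider any process that starts from isolated sites and merges two clusters at a time. Fix $s\ge2$. Call a merger a *birth* if both clusters are smaller than $s$ and their union is not.

Let $\mathsf B(t)$ and $\mathsf G(t)$ count the births and the gaps of size at least $s$ up to time $t$. Let $\mathsf N(t)$ be the number of clusters of size at least $s$, and $\mathsf M(t)$ their total size. A birth raises $\mathsf N$ by one, a gap of size at least $s$ lowers it by one, and no other step changes it. Thus

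$$\mathsf G(t)=\mathsf B(t)-\mathsf N(t).\tag{7}$$

Newborn clusters are pairwise disjoint, since a birth involves only sites whose clusters are still smaller than $s$. Hence $\mathsf N(t)\le\mathsf B(t)\le\mathsf M(t)/s$. For every $t\le t_e$ it follows that

$$\mathsf N(t)-\mathsf N(t_e)\ \le\ \mathsf G(t_e)\ \le\ \frac{\mathsf M(t)}{s}+\mathsf B(t_e)-\mathsf B(t).\tag{8}$$

Now take $t=t_c$. For a continuous transition whose exponents exist, in a process that ends with one cluster at $t=1$, we obtain

$$\tau_G'\big|_{t_e=1}\ \le\ \tau\ \le\ \tau_G'\big|_{t_e=t_c}.\tag{9}$$

So a gap exponent that is the same for the two endpoints must equal $\tau$, in every dimension.

## III. Self-similarity of mergers in two dimensions

We treat bond percolation on the square lattice and site percolation on the triangular lattice together. Both have $t_c=1/2$. Let $\Lambda_r=[-r,r]^2$ in lattice coordinates. In the bond model, a vacant path means a path in the dual lattice.

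### A. Static input

Let $\pi_1(r)$ be the critical probability of an occupied arm from $e$ to $\partial\Lambda_r$. Let $\pi_4(r)$ be that of four arms that are alternately occupied and vacant. Put

$$v(r)=r^2\pi_1(r),\qquad w(r)=\frac1{r^2\pi_4(r)},\qquad r_s=\min\{r:v(r)\ge s\}.\tag{10}$$

Then $v(r_s)\asymp s$, and we set $w_s=w(r_s)$.

Let $\xi=\xi(t)$ be Kesten's finite-size correlation length, with $\xi(t_c)=\infty$. We use the following established results [11–13].

**(S1)** A rectangle of bounded aspect ratio and size at most $\xi$ has an occupied crossing with probability $\gtrsim1$. The same holds for a vacant crossing.

**(S2)** For $r\le R\le\xi$ and $j=1,4$, the probability of $j$ arms across $\Lambda_R\setminus\Lambda_r$ is $\asymp\pi_j(R)/\pi_j(r)$. For $2r\le\xi$, four arms from $e$ to $\partial\Lambda_{2r}$ keep probability $\asymp\pi_4(r)$ if their directions outside $\Lambda_r$ are prescribed. We let the occupied arms run left and right in the strip $|y|\le r/2$, and the vacant arms up and down in $|x|\le r/2$.

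**(S3)** There is $\eta>0$ such that, for $r\le R$,

$$\Big(\frac rR\Big)^{1/2}\lesssim\frac{\pi_1(R)}{\pi_1(r)}\lesssim\Big(\frac rR\Big)^{\eta},\qquad \Big(\frac rR\Big)^{2}\lesssim\frac{\pi_4(R)}{\pi_4(r)}\lesssim\Big(\frac rR\Big)^{\eta}\frac{\pi_1(R)}{\pi_1(r)}.\tag{11}$$

**(S4)** $|t-t_c|\asymp w(\xi)$.

**(S5)** Call a path a *minority path* if it is occupied and $t\le t_c$, or vacant and $t>t_c$. A box of side $O(R)$ contains one of diameter at least $R/4$ with probability $\lesssim e^{-cR/\xi}$.

**(S6)** Let $\mathcal A,\mathcal A^+,\mathcal A^-$ be disjoint regions. Let $A^+,\tilde A^+$ be increasing events and $A^-,\tilde A^-$ decreasing events. Suppose $A^\pm$ depends only on $\mathcal A\cup\mathcal A^\pm$, and $\tilde A^\pm$ only on $\mathcal A^\pm$. Then $P_t(\tilde A^+\cap\tilde A^-\mid A^+\cap A^-)\ge P_t(\tilde A^+)P_t(\tilde A^-)$.

For $r\le R$, Eq. (11) implies

$$v(R)/v(r)\gtrsim(R/r)^{3/2},\qquad (r/R)^2\lesssim w(R)/w(r)\lesssim1.\tag{12}$$

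### B. Dynamic scaling law

**Theorem 1.** *In both models, Eq. (3) holds uniformly in $t_e\in[t_c,1]$ and $1\le a\le b$. Moreover,*

$$\Gamma(s)\asymp N_{t_c}(s)\asymp r_s^{-2},\qquad \Sigma(s)\asymp s\,w_s\,N_{t_c}(s).\tag{13}$$

*On an $L\times L$ torus with $t_e=1$, the gap tail satisfies $\Gamma_L(s)\asymp r_s^{-2}$ for $s\le c\,v(L)$. The expected largest gap and the mean squared gap per step satisfy*

$$G_{\max}\asymp v(L),\qquad G_2\asymp v(L)^2/L^2.\tag{14}$$

These statements do not require critical exponents to exist. On the triangular lattice, $\pi_1(r)=r^{-5/48+o(1)}$ and $\pi_4(r)=r^{-5/4+o(1)}$ are theorems [14]. There we obtain

$$J(a,b)=a^{-55/91+o(1)}\,b^{-41/91+o(1)},\qquad \tau_G'=\frac{187}{91},\qquad \tau_S'=\frac{132}{91},\tag{15}$$

together with $G_{\max}=L^{91/48+o(1)}$.

All these tails decay at least as a power. The same estimates therefore hold for logarithmic bins $[s,Ks)$, with $K$ a large constant.

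### C. Derivation of the scaling law

Write $f=\pi_4/\pi_1$ and $g=\pi_1w$. Then $f(r_a)\asymp1/(aw_a)$ and $g(r_b)\asymp b\,w_b\,r_b^{-2}$. It is thus enough for Eq. (3) to prove $J(a,b)\asymp f(r_a)g(r_b)$ and $N_{t_c}(s)\asymp r_s^{-2}$.

#### 1. Moments of the connected volume

Fix $R$ and put $u=1+R/\xi$. Truncate arms at distance $\xi$ and apply (S2) and (S3). This shows that each one-arm or four-arm probability on scales $O(R)$ is at most $Cu^2$ times its critical value.

For $\ell\le R$, let $Y$ count the sites in a box of side $O(\ell)$ that have an occupied arm of length $\ell/4$. For each fixed $k\ge2$,

$$E_tY^k\lesssim u^C\,v(\ell)^k.\tag{16}$$

This is a version of a known bound [15], and we include the short proof.

Given $k$ sites, let $d_i$ be the distance from the $i$th to the nearest other one. Their arms, cut at length $\min(d_i/3,\ell/4)$, lie in disjoint boxes. They occur together with probability $\lesssim u^C\prod_i\pi_1(d_i)$, where $\pi_1(0)=1$.

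Join each site to its nearest neighbor, breaking ties by a fixed order on pairs. There are at most $k^k$ such graphs, and each component is a tree with one mutually nearest pair. Sum over positions, starting from the leaves. By Eq. (11), with sums over $|y|\le C\ell$, each leaf contributes $\sum_y\pi_1(|y|)\lesssim v(\ell)$. Each mutual pair contributes at most $C\ell^2\sum_y\pi_1(|y|)^2\lesssim v(\ell)^2$. This proves Eq. (16).

#### 2. Upper bounds

Rank the clusters adjacent to $e$ by their radius, the largest sup-norm of their sites. Let $R\ge r$ be the two largest radii, rounded down to powers of two. Use the value 1 for a missing cluster or one of radius zero.

Let $E_{r,R}$ be the event that these radii take given finite values. It has three consequences. The first two are understood to impose no condition at bounded radii.

- **Arms.** There are four alternating arms from $e$ to $\partial\Lambda_r$, and an occupied arm from there to $\partial\Lambda_R$. Call this event $H$.
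- **Minority path.** The annulus $\Lambda_{3R}\setminus\Lambda_{R/2}$ contains a minority path of diameter at least $R/4$. It is part of the outermost cluster if $t\le t_c$, and part of that cluster's outer boundary if $t>t_c$. Call this event $D$.
- **Volumes.** For dyadic $\ell$, let $Y_\ell$ count the sites of $\Lambda_{2\ell}\setminus\Lambda_\ell$ with an arm of length $\ell/4$. For $\ell\le8$, count all sites of $\Lambda_{2\ell}$. With $W_r=\sum_{\ell\le r}Y_\ell$, we have $\mathcal S\le W_R$ and $\mathcal G\le W_r$. The latter holds because $\mathcal G$ is at most the number of merged sites outside the outermost cluster.

Let $Z\ge0$ depend only on an annulus $\Lambda_{3\ell}\setminus\Lambda_{\ell/2}$ with $\ell\le R$. Drop from $H$ the requirements inside that annulus. At most three arm events remain, independent of each other and of $Z$. By (S2) and (S3),

$$E_t[Z\,\mathbf 1_H]\lesssim u^Cf(r)\,\pi_1(R)\,E_tZ.\tag{17}$$

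Apply this to $Z=Y_\ell^9$. Equations (12) and (16) and Minkowski's inequality give

$$E_t[W_r^9\,\mathbf 1_H]\lesssim u^Cf(r)\,\pi_1(R)\,v(r)^9,$$

and likewise for $W_R$. Markov's inequality then bounds the probabilities of $H\cap\{W_r\ge a\}$ and $H\cap\{W_R\ge b\}$. Taking $Z=\mathbf 1_D$ and using (S5) bounds that of $H\cap D$.

The probability of an intersection of three events is at most the geometric mean of their probabilities. Absorbing $u^C$ into the exponential, we get

$$P_t(E_{r,R},\,\mathcal G\ge a,\,\mathcal S\ge b)\lesssim f(r)\,\pi_1(R)\,\phi\Big(\frac{v(r)}a\Big)\phi\Big(\frac{v(R)}b\Big)e^{-cR/\xi},\tag{18}$$

where $\phi(x)=\min(1,x)^3$. For $a=0$ the first factor $\phi$ is absent.

By (S4) and Eq. (12), the times with $\xi\ge\ell$ have total length $\lesssim w(\ell)\lesssim(R/\ell)^2w(R)$ when $\ell\le R$. Summing over dyadic $\ell$ gives

$$\int_0^1e^{-cR/\xi(t)}\,dt\lesssim w(R).\tag{19}$$

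Therefore

$$J(a,b)\lesssim\sum_rf(r)\,\phi\Big(\frac{v(r)}a\Big)\ \sum_Rg(R)\,\phi\Big(\frac{v(R)}b\Big).$$

By Eqs. (11) and (12), ratios of $f$ and of $g$ decay with powers between $\eta$ and $5/2$. Also $\phi(v(r)/s)\lesssim(r/r_s)^{9/2}$ for $r\le r_s$. The two dyadic sums are thus dominated by their terms at $r_a$ and $r_b$. This proves $J(a,b)\lesssim f(r_a)g(r_b)$ and $\Sigma(b)\lesssim g(r_b)$.

The tail $\Gamma$ also includes mergers with the infinite cluster. Here we fix only the second radius $r$, which is finite. The four arms contain paths of both types, so $H$ and $D$ hold with $R$ replaced by $r$. The same argument gives

$$\Gamma(s)\lesssim\sum_r\pi_4(r)\,w(r)\,\phi\Big(\frac{v(r)}s\Big)=\sum_rr^{-2}\phi\Big(\frac{v(r)}s\Big)\lesssim r_s^{-2}.\tag{20}$$

#### 3. Lower bounds

For $2\ell\le\xi$, define an increasing event $F(z,\ell)$ by two conditions:

- An occupied circuit surrounds $z+\Lambda_\ell$ inside $z+\Lambda_{2\ell}$.
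- At least $c_0v(\ell)$ sites of $z+\Lambda_\ell$ are connected to $z+\partial\Lambda_{2\ell}$.

The number of such sites has mean $\gtrsim v(\ell)$ by (S2), and second moment $\lesssim v(\ell)^2$ by Eq. (16). The Paley–Zygmund and Harris inequalities and (S1) give $P_t(F)\gtrsim1$ for small $c_0$. On $F$, an occupied path crossing the annulus is connected to all of these sites.

Let $R\ge24r$ and $\xi\ge4R$. Start from the four-arm event with prescribed directions in (S2), and require in addition:

1. Vacant long-way crossings of $[-5r,r/2]\times[3r/2,2r]$, of its mirror image in the horizontal axis, and of $[-5r,-9r/2]\times[-2r,2r]$.
2. Inside $Q=[-4r,-r]\times[-r/2,r/2]$, the event $F((-3r,0),r/4)$, with occupied crossings that tie it to the left arm.
3. Occupied paths that continue the right arm along its strip to $\partial\Lambda_{6r}$, and then outside $\Lambda_{6r}$ to a block in which $F((2R,0),R/4)$ occurs.

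By (S1), (S2), and Harris's inequality, item 1 has probability $\gtrsim1$. Items 2 and 3 together have probability $\gtrsim\pi_1(R)/\pi_1(r)$.

Apply (S6) with $\mathcal A=\Lambda_r$. Let $\mathcal A^+$ be the union of $Q$, the right strip, and the exterior of $\Lambda_{6r}$, with $\Lambda_r$ removed. Let $\mathcal A^-$ be the rest of the lattice. The whole event then has probability $\gtrsim f(r)\pi_1(R)$.

On this event, the vacant arms and the crossings of item 1 form a circuit through $e$ that separates the two occupied arms. Thus $e$ joins two distinct clusters, with at least $c_0v(r/4)$ and $c_0v(R/4)$ sites.

Choose $r=Kr_a$ and $R=24Kr_b$, with $K$ so large that these sizes are at least $a$ and $b$. By (S4) and Eq. (12), the condition $\xi\ge4R$ holds for $0\le t_c-t\le c\,w_b$. All clusters are finite at these times, so

$$P_t(\mathcal G\ge a,\ b\le\mathcal S<\infty)\gtrsim f(r_a)\,\pi_1(r_b).\tag{21}$$

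Integration gives $J(a,b)\gtrsim f(r_a)g(r_b)$. In particular, $\Gamma(s)\ge J(s,s)\gtrsim r_s^{-2}$ and $\Sigma(s)\ge J(1,s)\gtrsim g(r_s)$.

At $t=t_c$, Eqs. (6), (18), and (21) recover the known estimate $m_{t_c}(s)\asymp\pi_1(r_s)$. Since

$$\frac{m_{t_c}(s)-m_{t_c}(Ks)}{Ks}\le N_{t_c}(s)\le\frac{m_{t_c}(s)}s,\tag{22}$$

a large constant $K$ gives $N_{t_c}(s)\asymp\pi_1(r_s)/s\asymp r_s^{-2}$. This completes the proof of Eqs. (3) and (13).

#### 4. Finite systems

The lower-bound construction is local, so it applies on the torus when $s\le c\,v(L)$.

For the upper bound, cap $r$ at a power of two $r_*$ between $L/20$ and $L/10$. When $r=r_*$, add to $W_{r_*}$ the number of sites outside $\Lambda_{2r_*}$ with an arm of length $r_*/4$. This number is independent of the four arms and obeys Eq. (16). Hence the sum in Eq. (20) holds with $r\le r_*$. It gives $\Gamma_L(s)\lesssim r_s^{-2}$ for $s\le v(L)$, and

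$$\Gamma_L(s)\lesssim L^{-2}\,[v(L)/s]^3\qquad\text{for }s\ge v(L).$$

The largest gap is at least $s$ with probability $\lesssim L^2\Gamma_L(s)$, and $G_2=\sum_s(2s-1)\Gamma_L(s)$. These facts give both upper bounds in Eq. (14).

For the lower bounds, consider time $t_c$. With probability $\gtrsim1$, the event $F$ occurs in two disjoint blocks of side $\asymp L$, one of which is surrounded by a vacant circuit. The two resulting clusters must merge later, producing a gap $\gtrsim v(L)$. This proves Eq. (14) and Theorem 1.

### D. Contribution of the giant cluster

Consider a system of $V$ sites at time $t>t_c$. The giant cluster has $[\theta(t)+o(1)]V$ sites, and all others have $o(V)$. In 2D this follows from (S5) and the ergodic theorem.

An inserted element belongs to the giant cluster with limiting probability $\Theta(t)=P_t(\mathcal S=\infty)$. This lies between $\theta(t)$ and $\theta(t)/t$. The limiting fraction of steps in which the merged cluster is the giant and has at most $xV$ sites is therefore

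$$\mathcal W(x)=\int_{t_c}^{\theta^{-1}(x)}\Theta(t)\,dt.\tag{23}$$

If $\theta(t)=(t-t_c)^{\beta+o(1)}$, then $\mathcal W(x)=x^{1+1/\beta+o(1)}$. This corresponds to the density $V^{-1-1/\beta}s^{1/\beta}$.

Reference [6] gives $V^{-2-1/\beta}s^{1+1/\beta}$, which would integrate to $x^{2+1/\beta}$. Its derivation multiplies the giant's number density both by $s$ and by the probability of hitting the giant, so the size bias is counted twice.

On the triangular lattice, $\beta=5/36$ is a theorem [11,14]. Hence $\mathcal W(x)=x^{41/5+o(1)}$, and the density exponent of the hump is $36/5$ rather than $41/5$.

## IV. Merger dynamics in other percolation systems

### A. Bond percolation in high dimensions

Let $T(x,y)$ be the critical connection probability on $\mathbb Z^d$, and put

$$\Delta(z)=\sum_{x,y}T(0,x)T(x,y)T(y,z).$$

The triangle condition $\Delta(0)<\infty$ holds for $d\ge11$ [16]. It implies the following [17,18]:

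- The mean cluster size satisfies $\chi(t)\asymp(t_c-t)^{-1}$ for $t<t_c$.
- The critical tail satisfies $m_{t_c}(s)\asymp s^{-1/2}$.
- $\Delta(z)\to0$ as $|z|\to\infty$.

**Theorem 2.** *Under the triangle condition, for $t_e=t_c$ and $1\le a\le b$,*

$$J(a,b)\asymp a^{-1/2}b^{-1},\qquad\Gamma(s)\asymp s^{-3/2},\qquad\Sigma(s)\asymp s^{-1}.\tag{24}$$

This is Eq. (3) with $w_s=s^{-1/2}$. It gives $\tau_G'=5/2$ and $\tau_S'=2$.

*Upper bounds.* Let $C_x$ denote the cluster of $x$. The tree-graph inequality $E|C_0|^2\le\chi^3$ [17] gives

$$m_t(b)\lesssim\min\{b^{-1/2},\,(t_c-t)^{-3}b^{-2}\},$$

so $\int_0^{t_c}m_t(b)\,dt\lesssim1/b$. The van den Berg–Kesten (BK) inequality [13] gives $P_t(\mathcal G\ge a,\mathcal S\ge b)\le2m_t(a)m_t(b/2)$. Also $P_t(\mathcal S\ge b)\le2m_t(b/2)$. Integrating, and noting that $\Gamma(s)=J(s,s)$ here, proves the upper bounds.

*Lower bounds.* We adapt the ghost-field argument of Barsky and Aizenman [18]. Let $\mu_t(h)=E[1-e^{-h|C_0|}]$, so that $\mu_{t_c}(h)\asymp\sqrt h$ for $h\le1$. The inequality $(1-t)\partial_t\mu\le2d\,\mu\,\partial_h\mu$ [19] and concavity in $h$ give $\partial_t\mu\lesssim\mu^2/h\lesssim1$. Hence

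$$\mu_t(h)\asymp\sqrt h\qquad\text{for }0\le t_c-t\le c\sqrt h.\tag{25}$$

Let $U_1,U_2$ be independent random sets of sites with densities $1-e^{-h_1}$ and $1-e^{-h_2}$. Take $h_1=\delta/a$ and $h_2=\delta/b$, and let $0\le t_c-t\le c\sqrt{h_2}$. Fix $z$ with $\Delta(z)\le1/2$.

Condition on $C_0=A$. By BK, the site $z$ reaches $U_2$ while avoiding $A$ with probability at least $\mu_t(h_2)[1-\sum_{y\in A}T(y,z)]$. Again by BK,

$$P(0\leftrightarrow y,\ 0\leftrightarrow U_1)\le\mu_t(h_1)\sum_xT(0,x)T(x,y).$$

Combining these bounds gives

$$P(0\leftrightarrow U_1,\ z\leftrightarrow U_2,\ 0\not\leftrightarrow z)\ge\mu_t(h_1)\mu_t(h_2)[1-\Delta(z)]\gtrsim\delta\,(ab)^{-1/2}.\tag{26}$$

The part of this event with $|C_0|<a$ has probability at most

$$h_1\,E\big[|C_0|;\,|C_0|<a\big]\,\mu_t(h_2)\lesssim\delta^{3/2}(ab)^{-1/2}.$$

The same bound holds for the part with $|C_z|<b$. Fix $\delta$ small. Then, with probability $\gtrsim(ab)^{-1/2}$, the clusters $C_0$ and $C_z$ are distinct and have at least $a$ and $b$ sites.

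Follow a fixed lattice path from $0$ to $z$. Occupy its bonds up to the site that precedes its first site in $C_z$. The next bond then joins two distinct clusters with at least $a$ and $b$ sites. This modification affects boundedly many bonds, so it costs a constant factor.

By lattice symmetry, $P_t(\mathcal G\ge a,\mathcal S\ge b)\gtrsim(ab)^{-1/2}$ on a time interval of length $\asymp b^{-1/2}$. Integration completes the proof.

### B. Bond percolation in arbitrary dimension

The results of this subsection and the next are conditional. They assume static scaling of the cluster sizes, but nothing about the distribution of gaps. Precisely, suppose that for some $\tau>2$ and $\sigma>0$, with $\beta=(\tau-2)/\sigma$,

$$\begin{aligned}m_t(s)&\le C_q\,s^{2-\tau}\,(1+s^\sigma|t-t_c|)^{-q}&&\text{for every }q,\\ m_t(s)&\ge c\,s^{2-\tau}&&\text{for }0\le t_c-t\le c\,s^{-\sigma},\\ \theta(t)&\le C\,(t-t_c)_+^{\beta}.\end{aligned}\tag{27}$$

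We show that Eq. (2) then holds for every $t_e>t_c$.

Divide Eq. (8) by the volume and take the thermodynamic limit. With $t=t_c$, its left side and Eq. (22) give $\Gamma(s)\gtrsim s^{1-\tau}$, because $N_{t_e}(s)$ decays faster than any power.

On the right side, take $t=t_c+s^{-\sigma+\epsilon}$ with $\epsilon>0$ small. The first term is

$$[m_t(s)+\theta(t)]/s\lesssim s^{1-\tau+\beta\epsilon}.$$

By Eq. (6), births at a later time $t'$ occur at a rate $\lesssim m_{t'}(s)$. By Eq. (27), their total density decays faster than any power of $s$. Since $\epsilon$ is arbitrary, $\tau_G'=\tau$.

Integrating Eq. (6) gives $\Sigma(s)\asymp s^{2-\tau-\sigma}$, which is $\tau_S'=\tau+\sigma-1$. Times $t<t_c/2$ are negligible, since $P_t(\mathcal S\ge s)$ increases with $t$.

### C. Explosive percolation on complete graphs

In the product rule [20], two random pairs of sites are drawn at each step. The pair with the smaller product of cluster sizes is joined. Time is now the number of steps per site. We assume that the cluster densities converge in probability and satisfy Eq. (27).

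A birth requires one of the four sites to lie in a cluster with size in $[s/2,s)$. Births therefore occur at a rate at most $4m_t(s/2)$, and the preceding argument again gives $\tau_G'=\tau$.

The second relation changes. Let $X_1,\dots,X_4$ be the sizes of the four sampled clusters. They are independent in the limit, with $P(X_i=\infty)=\theta$.

The first pair can produce a finite cluster of size at least $s$ only if $s\le X_1+X_2<\infty$ and $X_3X_4\ge X_1X_2\ge s-1$. Splitting $X_3$ into dyadic ranges gives $P(X_3X_4\ge s-1)\lesssim\theta+s^{2-\tau}\log s$. Hence

$$\Sigma(s)\lesssim\int_0^{t_e}m_t(s/2)\,[\theta(t)+s^{2-\tau}\log s]\,dt\lesssim s^{2(2-\tau)-\sigma}\log s.$$

Conversely, such a cluster is produced when $X_1=1$, $s\le X_2<Ks$, and $X_3\ge Ks$. Isolated sites have density at least $e^{-4t}$. For large $K$, Eq. (27) therefore gives this event probability $\gtrsim s^{2(2-\tau)}$ on a time interval of length $\asymp s^{-\sigma}$. Thus

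$$\tau_S'=2\tau+\sigma-3.\tag{28}$$

This exceeds the value in Eq. (2) by $\tau-2$, because a large cluster grows only when the competing pair is also large. With the estimates $\tau\approx2.07$ and $\sigma\approx0.79$ used in Ref. [6], Eq. (28) gives $1.93$ instead of $1.86$. The difference is small, and we have not tested it numerically.

The same effect alters the hump. With a unique giant cluster, the chosen bond touches it with limiting probability $\Theta=[1-(1-\theta)^2]^2\asymp\theta^2$. If $\theta=(t-t_c)^{\beta+o(1)}$, Eq. (23) then gives $\mathcal W(x)=x^{2+1/\beta+o(1)}$. So the finite-cluster exponent of Ref. [6] is correct for Bernoulli percolation, while its hump exponent is correct for EP.

## V. Discussion

The two dynamic Fisher exponents are marginals of the joint law (3). We have proved this law for two planar models at every endpoint $t_e\ge t_c$, and for $d\ge11$ at $t_e=t_c$. The counting identity explains why the gap relation survives changes of the merging rule, as large gaps count the births of large clusters. The exponent $\tau_S'$ depends also on how often the rule selects a large cluster, and it does change in EP.

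Our estimates concern tails and logarithmic bins, not individual cluster sizes. On the square lattice they are expressed through $\pi_1$ and $\pi_4$. We have not proved the joint law for $3\le d\le10$, or its upper bound beyond the threshold for $d\ge11$. In those cases Eq. (2), like the results for EP, rests on hypothesis (27). Rigidity percolation and the sandpile model studied in Ref. [6] are not addressed.
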